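# Student Bounds for Smooth Kernels Under Arbitrary Variance Paths: Consequences for HAR Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine whether fixed-smoothing $t$-tests can be made valid when the variance changes over time in an unrestricted way. With their usual critical values they cannot. Every test based on a continuous positive semidefinite kernel overrejects for some smooth variance path arbitrarily close to a constant. The only orthonormal series tests that do not are the group tests of Ibragimov and Müller. We then extend the Bakirov–Székely inequality from groups to all mixtures of squared kernels. As a result, the $t$-test that averages the first $m$ periodogram ordinates with triangular weights, and uses Student critical values with $m$ degrees of freedom, is valid in finite Gaussian samples under arbitrary heteroskedasticity. The bound is attained. Under serial dependence, overrejection is bounded by a term of the order of the kernel bias, without stationarity or smoothness over time. The associated confidence interval has undercoverage and relative excess length both $O(T^{-2/3})$, compared with $T^{-1/2}$ for the group test.

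## 1. Introduction

The volatility of economic time series is rarely constant over a long sample [see, e.g., Sensier and van Dijk (2004)]. We study the consequences for heteroskedasticity and autocorrelation robust (HAR) tests on a mean, a class that includes the forecast comparison test of Diebold and Mariano (1995). The path of the variance is left unrestricted. It may jump, oscillate or concentrate on a few dates, so that it cannot be estimated consistently.

Classical HAR tests treat the long-run variance (LRV) estimator as consistent [cf. Newey and West (1987) and Andrews (1991)]. Fixed-smoothing tests account for its randomness through the critical value [cf. Kiefer, Vogelsang and Bunzel (2000), Kiefer and Vogelsang (2005), Müller (2007) and Sun (2013)]. These critical values presume a constant variance, a limitation noted by Ibragimov and Müller (2010) and Müller (2014). Casini (2024) showed that the fixed-$b$ limit otherwise depends on the whole variance path, and reported that the tests tend to underreject.

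The standard test with a guarantee over all variance paths is the group test of Ibragimov and Müller (2010). It rests on the theorem of Bakirov and Székely (2005) that the two-sided Student test is conservative, at levels up to 0.083, for independent Gaussian observations with unequal variances. The guarantee has a cost. Splitting the sample into $m+1$ groups produces a size distortion of order $m/T$ under autocorrelation, whereas smooth kernels achieve $(m/T)^2$ [cf. Lazarus, Lewis and Stock (2021)].

This leaves two questions. Are the usual fixed-smoothing tests conservative under all variance paths, as the group test is? If not, can a smooth kernel be given the same guarantee? We answer the first negatively and the second affirmatively.

The positive answer can be stated briefly. Let $I_j$ be the periodogram at frequency $2\pi j/T$, and set
$$\widehat J_m=\frac{2}{m(m+1)}\sum_{j=1}^m(m+1-j)\,I_j. \tag{1}$$
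The $t$-statistic normalized by $\widehat J_m$ can be compared with Student's $t_m$ at the usual levels, whatever the variances are. The reason is that the triangular weights correspond to a lag kernel that is a square. For such a kernel the numerator and the denominator of the statistic are the trace and the Frobenius norm of one random matrix. This forces the denominator to be correlated with the numerator whenever it has few effective degrees of freedom, and the first effect offsets the second.

Our results differ from those that estimate or resample the variance path [e.g., Zhao and Li (2013), Demetrescu, Hanck and Kruse-Becher (2022) and Casini (2024)]. They also differ from the pivotal self-normalizers that Heinrichs and Dette (2021) and Heinrichs and Mies (2026) constructed for change-point problems. Those methods are justified asymptotically, while our main bounds hold for every sample size and bandwidth. Pötscher and Preinerstorfer (2018) obtained size-controlling critical values by numerical maximization, whereas ours are Student quantiles. On the technical side, Theorem 2 reduces to the Bakirov–Székely inequality when the kernel matrix is the identity, and we do not use their theorem in the proof. Lemma 4 is a resolvent version of the Schur product inequality of Vybíral (2020).

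Section 2 sets out the framework. Section 3 gives the overrejection result and Section 4 the Student bounds. Section 5 develops the implications for HAR inference, and Section 6 closes. All proofs are in the Mathematical Appendix.

## 2. Statistical Framework

Consider the location model $y_t=\beta+V_t$, $t=1,\ldots,T$, and the hypothesis $\mathbb H_0:\beta=\beta_0$. Let $V=(V_1,\ldots,V_T)'$, let $\mathbf 1$ be the vector of ones, and let $Z=\mathbf 1'V$. Under $\mathbb H_0$ both $V$ and $Z$ are observed.

**Assumption 1.** $V\sim\mathscr N(0,\Gamma)$, where $\Gamma$ is any positive semidefinite matrix with $J_T\triangleq T^{-1}\mathbf 1'\Gamma\mathbf 1>0$.

**Definition 1.** $\mathscr K_T$ is the convex hull of the matrices with entries $|R_{st}|^2$, where $R$ is a $T\times T$ Hermitian positive semidefinite matrix with unit diagonal.

Every $K\in\mathscr K_T$ is positive semidefinite, with $K_{tt}=1$ and $0\le K_{st}\le1$. The class contains:

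- the matrix $K_{st}=\mathbb 1\{s,t\text{ in the same group}\}$ of any partition;
- the Bartlett matrix $(1-|s-t|/S)_+$ for integer $S$, which is the average of the $S$ shifted partitions into blocks of length $S$;
- the square of any positive semidefinite lag kernel, including the Gaussian and Fejér kernels.

The squares include smooth, second-order kernels.

For real $n>1$ let $B_n(\tau)=\mathbb P(nY_n>\tau)$, where $Y_n\sim\mathrm{Beta}(1/2,(n-1)/2)$, and let $B_\infty(\tau)=\mathbb P(\chi_1^2>\tau)$. These are Student tail probabilities on a different scale:
$$B_n\Big(\frac{nc^2}{n-1+c^2}\Big)=\mathbb P(|t_{n-1}|>c). \tag{2}$$

**Assumption 2.** (i) $K\in\mathscr K_T$, and $N\in(1,\infty]$ is such that $K-N^{-1}\mathbf 1\mathbf 1'$ is positive semidefinite. (ii) $B_N(\tau)=\alpha>0$ and $\tau\ge3$.

In part (i), $N$ plays the role of the number of groups, and $N=\infty$ is always allowed. By Lemma 3, $B_N(3)$ increases from $B_4(3)=0.0576\ldots$ to $B_\infty(3)=0.0832\ldots$. Hence part (ii) can be met whenever $N\ge4$ and $\alpha\le0.05$.

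Finally, let $w_t=\sum_s\Gamma_{st}$, write $x^\pm=\max\{\pm x,0\}$, and define
$$\delta\triangleq\sum_{s,t}|\Gamma_{st}|(1-K_{st})+\sum_tw_t^-,\qquad \bar\delta\triangleq\frac{\delta}{TJ_T}. \tag{3}$$
For independent observations $\delta=0$. If all covariances are nonnegative, then $\delta=\mathrm{Var}(Z)-\mathbb E(V'KV)$, which is exactly the downward bias of the kernel estimator.

## 3. The Usual Critical Values Under a Time-Varying Variance

We first consider the fixed-smoothing limit. Let $\phi:[0,1]\to\mathcal H$ be a bounded measurable map into a separable real Hilbert space, with $\int_0^1\phi=0$ and $\phi$ not almost everywhere zero. For a bounded variance path $v$ that is bounded away from zero, define
$$Z_v=\int_0^1\sqrt v\,dW,\qquad Y_v=\int_0^1\phi\sqrt v\,dW,\qquad p(v)=\mathbb P\big(|Z_v|>c\|Y_v\|\big),$$
where $W$ is a standard Brownian motion and $c>0$.

This is the limiting null rejection probability of the usual fixed-smoothing tests [cf. Kiefer and Vogelsang (2005), Sun (2013) and Casini (2024)]. For a fixed-$b$ test with continuous positive semidefinite kernel $k$, take $\phi=\psi-\int\psi$, where $\langle\psi(u),\psi(s)\rangle=k((u-s)/b)$. For a series test, take $\phi=q^{-1/2}(\phi_1,\ldots,\phi_q)'$ with $1,\phi_1,\ldots,\phi_q$ orthonormal. The usual critical value solves $p(1)=\alpha$.

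**Theorem 1.** *Fix $c>0$. Suppose that for some $\epsilon_0>0$ we have $p(v)\le p(1)$ for all infinitely differentiable $v$ with $\sup|v-1|<\epsilon_0$. Then:*

*(i) Outside a null set, $\phi$ takes at most countably many values, whose mutual distances are bounded away from zero. In particular, $\phi$ is not continuous.*

*(ii) For a series test, there is a partition of $[0,1]$ into sets $A_0,\ldots,A_q$ of equal measure such that $Z_v/\|Y_v\|$ is the ordinary $t$-statistic of the $q+1$ variables $\int_{A_j}\sqrt v\,dW$.*

Thus the Bartlett, Parzen, quadratic spectral, cosine and periodogram tests all overreject for some smooth variance path, at every level and for every fixed amount of smoothing. Part (ii) is a converse to the Bakirov–Székely theorem. Since $c$ is arbitrary, a test with a continuous kernel can be valid for all paths only if it is strictly conservative for the constant path.

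The overrejection need not be small. The equally weighted periodogram test with $m$ ordinates uses $t_{2m}$ critical values. If the variance is spread evenly over the dates $kT/(m+1)$, $k=1,\ldots,m+1$, its statistic is distributed as $t_m$. For $m=4$, a nominal 5% test then rejects with probability 8.2%.

## 4. Student Bounds for Squared Kernels

### 4.1 A Finite-Sample Inequality

**Theorem 2.** *Let Assumptions 1 and 2(i) hold. For every $\tau>1$,*
$$\mathbb P\big(Z^2>\tau(V'KV+\delta)\big)\le\sup_{\tau<n\le N}B_n(\tau),$$
*where an empty supremum is zero. If $\tau\ge3$, the right-hand side equals $B_N(\tau)$.*

For independent observations, the test that rejects when $Z^2>\tau V'KV$ therefore has level $B_N(\tau)$ under arbitrary heteroskedasticity, provided $\tau\ge3$. Taking $N=\infty$ shows that the null-imposed statistic may always be compared with normal critical values at levels up to 0.083, for any bandwidth.

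For positively correlated observations, the same bound holds once the bias is added back to the estimator. The ordering of the indices plays no role, so the theorem also applies to spatial kernels at arbitrary locations.

### 4.2 The Null Rejection Probability Under Serial Dependence

The quantity $\delta$ is unknown. The next result bounds the cost of ignoring it.

**Theorem 3.** *Under Assumptions 1 and 2,*
$$\mathbb P\big(Z^2>\tau V'KV\big)\le\alpha+2\alpha^{-2}\,\bar\delta .$$

The constant is crude, and the content of the theorem lies in its uniformity. The bound depends on $T$, $K$ and $\Gamma$ only through $\bar\delta$. It is linear in $\bar\delta$, and it has no term reflecting the variability of the LRV estimator or the roughness of the variance path. It controls overrejection only, since the test may be conservative.

## 5. Consequences for HAR Inference

### 5.1 The Triangular Periodogram Test

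Let $I_j=T^{-1}|\sum_ty_te^{-2\pi ijt/T}|^2$, and let $c_m$ be the $1-\alpha/2$ quantile of $t_m$. The test rejects when
$$T(\bar y-\beta_0)^2>c_m^2\,\widehat J_m, \tag{4}$$
with $\widehat J_m$ given in (1). Let $\mathscr S(M)$ be the set of covariance matrices satisfying
$$\sum_{s,t}(s-t)^2|\Gamma_{st}|\le MTJ_T,\qquad\sum_tw_t^-\le MJ_T .$$

Any stationary process with positive LRV and $\sum_k k^2|\gamma_k|<\infty$ belongs to $\mathscr S(M)$ for some $M$ and all large $T$. So does
$$V_t=\rho_tV_{t-1}+\sigma_t\varepsilon_t,\qquad V_0=0,\qquad 0\le\rho_t\le\bar\rho<1,$$
with i.i.d. standard normal $\varepsilon_t$ and $M=2\sum_{k\ge1}k^2\bar\rho^k$. Here the sequences $\{\rho_t\}$ and $\{\sigma_t\}$ are otherwise arbitrary.

**Theorem 4.** *Let Assumption 1 hold, with $3\le m<T/2$ and $\alpha\le0.05$.*

*(i) If $\Gamma$ is diagonal, the null rejection probability of (4) is at most $\alpha$. If $m+1$ divides $T$, it equals $\alpha$ for some diagonal $\Gamma$.*

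*(ii) If $\Gamma\in\mathscr S(M)$, the null rejection probability is at most $\alpha+2\alpha^{-2}\eta_T$, where*
$$\eta_T=M\Big(\frac{\pi^2m(m+2)}{3T^2}+\frac1T\Big).$$
*The term $1/T$ can be dropped if all covariances are nonnegative.*

*(iii) If $\Gamma\in\mathscr S(M)$, the interval $\bar y\pm c_m(\widehat J_m/T)^{1/2}$ has expected length at most $2c_m\{J_T(1+2\eta_T)/T\}^{1/2}$.*

Part (i) is the guarantee of the group test with $m+1$ groups, with the same critical value. Part (ii) replaces its distortion of order $m/T$ by $(m/T)^2+1/T$.

By part (iii), the expected length exceeds that of the infeasible interval with known $J_T$ by at most a factor $1+O(1/m+\eta_T)$. Setting $m\asymp T^{2/3}$ makes undercoverage and relative excess length both $O(T^{-2/3})$, uniformly over $\mathscr S(M)$. This is the order of the size–power frontier that Lazarus, Lewis and Stock (2021) derived for kernel and series tests under stationarity. The corresponding order for the group test is $T^{-1/2}$.

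The conservativeness required by Theorem 1 is moderate. For i.i.d. Gaussian data, $\widehat J_m$ has $3m(m+1)/(2m+1)$ equivalent degrees of freedom, of which the critical value uses $m$.

### 5.2 Conventional Kernel Tests

The usual statistic is normalized by $\widehat J_K=T^{-1}\sum_{s,t}K_{st}(y_s-\bar y)(y_t-\bar y)$. Let $\kappa=(T^{-2}\mathbf 1'K\mathbf 1-1/N)^{1/2}$.

**Corollary 1.** *Let Assumptions 1 and 2 hold, and suppose that $1/c\triangleq(1/\tau-1/N)^{1/2}-\kappa>0$. Then, under $\mathbb H_0$,*
$$\mathbb P\big(T(\bar y-\beta_0)^2>c^2\widehat J_K\big)\le\alpha+2\alpha^{-2}\bar\delta .$$

Consider the Newey–West estimator with $S=bT$. Each shifted partition has at most $1/b+2$ blocks, so we may take $N=1/b+2$. Since $\mathbf 1'K\mathbf 1\le bT^2$, this gives $\kappa\le\sqrt2\,b$. The valid critical value is therefore the normal one plus $O(b)$. In particular, for independent Gaussian data the conventional 5% Newey–West test has size at most $0.05+O(b)$, uniformly over all variance paths and sample sizes.

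### 5.3 Non-Gaussian Data

**Theorem 5.** *Suppose that $T^{-1/2}\sum_{t\le Tr}V_t\Rightarrow W(\Omega(r))$ on $[0,1]$, where $\Omega$ is continuous and nondecreasing with $\Omega(0)=0<\Omega(1)$. The function $\Omega$ may be random, provided it is independent of $W$. For fixed $m\ge3$ and $\alpha\le0.05$, the null rejection probability of (4) converges to a limit that is at most $\alpha$.*

The assumption allows for variance breaks, local stationarity and stochastic volatility without leverage. No estimate of $\Omega$ is needed.

## 6. Conclusions

With their usual critical values, fixed-smoothing tests are robust to a time-varying variance only if they are based on groups. Robustness does not, however, require the first-order bias that comes with grouping. Squared kernels obey a finite-sample Student bound, and the triangular periodogram test attains it.

Our results concern one mean, and the finite-sample bounds assume Gaussianity. We have not treated multiple restrictions or regressors with time-varying second moments. The quadratic spectral kernel is not in $\mathscr K_T$ because it takes negative values, and we do not know whether the Parzen kernel is.

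## Mathematical Appendix

### A.1 Preliminary Lemmas

Let $\xi$ be a standard normal vector, $e\ne0$ a fixed vector, and $A$ a positive semidefinite matrix. For $x\ge0$ define
$$D(x)=\det(I+xA),\qquad \ell(x)=\frac{D'(x)}{D(x)}=\mathrm{Tr}\,A(I+xA)^{-1},\qquad g(x)=e'(I+xA)^{-1}e .$$
The function $g$ is nonincreasing, and $xg(x)$ is strictly increasing from zero.

Lemma 1 is an integral representation of a standard type. It also holds, with the same proof, when $A$ is a trace class operator and $\xi$ is Gaussian white noise.

**Lemma 1.** *Let $\tau>0$, $\delta\ge0$ and $P_\delta=\mathbb P((e'\xi)^2>\tau(\xi'A\xi+\delta))$. If $xg(x)=\tau$ has no solution, then $P_\delta=0$. If $x_0$ is the solution, then*
$$P_\delta=\frac1\pi\int_{x_0}^\infty e^{-\delta x/2}D(x)^{-1/2}\Big(\frac{xg(x)}\tau-1\Big)^{-1/2}\frac{dx}x .$$

*Proof.* The matrix $Q=ee'/\tau-A$ has at most one positive eigenvalue, and $\det(I-xQ)=D(x)(1-xg(x)/\tau)$. If there is no solution, $Q$ is negative semidefinite and $P_\delta=0$. Otherwise the eigenvalues of $Q$ are $1/x_0$ and $-a_i\le0$, so that
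$$P_\delta=\mathbb P\Big(\xi_0^2>x_0\big(\delta+\textstyle\sum_ia_i\xi_i^2\big)\Big),\qquad \Big(\dfrac x{x_0}-1\Big)\prod_i(1+xa_i)=D(x)\Big(\dfrac{xg(x)}\tau-1\Big).$$
The formula of Craig (1991), which can be checked by differentiation, is
$$\mathbb P(\xi_0^2>s)=\frac1\pi\int_1^\infty e^{-sy/2}(y-1)^{-1/2}\frac{dy}y,\qquad s\ge0. \tag{A.1}$$
Applying it conditionally on $\{\xi_i\}_{i\ge1}$ and taking expectations gives
$$P_\delta=\frac1\pi\int_1^\infty e^{-\delta x_0y/2}\prod_i(1+x_0ya_i)^{-1/2}(y-1)^{-1/2}\frac{dy}y. \tag{A.2}$$
Now set $x=x_0y$. $\square$

**Lemma 2.** *Let $\tau>1$. If $A\succeq ee'/N$ and $g(x)\le\ell(x)+\delta$ for all $x>0$, then $P_\delta\le\sup_{\tau<n\le N}B_n(\tau)$.*

*Proof.* We may assume that $x_0$ exists. Let $v=(I+x_0A)^{-1}e/g(x_0)$, $a=\|v\|^2$ and $n=1/(v'Av)\in(0,\infty]$. Since $e'v=1$, we have $n\le N$, and the Cauchy–Schwarz inequality gives
$$g(x)\ge\frac1{v'(I+xA)v}=\frac1{a+x/n}\triangleq\widetilde g(x),$$
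with equality at $x_0$. From $x_0\widetilde g(x_0)=\tau$ we obtain $x_0(1/\tau-1/n)=a$, so $n>\tau$.

Suppose $n<\infty$, and write $x=x_0y$ and $\theta=\tau/(n-\tau)=x_0/(an)$. Then
$$e^{\delta x}D(x)=\exp\int_0^x(\ell+\delta)\ge\exp\int_0^x\widetilde g=(1+\theta y)^n,$$
and
$$\frac{xg(x)}\tau-1\ge\frac{x\widetilde g(x)}\tau-1=\frac{y-1}{1+\theta y}.$$
By Lemma 1 and (A.1),
$$P_\delta\le\frac1\pi\int_1^\infty(1+\theta y)^{-(n-1)/2}(y-1)^{-1/2}\frac{dy}y=\mathbb P(\xi_0^2>\theta\chi^2_{n-1})=B_n(\tau),$$
where $\chi^2_{n-1}$ is independent of $\xi_0$. If $n=\infty$, the two lower bounds become $e^{\tau y}$ and $y-1$, which give $B_\infty(\tau)$. $\square$

**Lemma 3.** *For $\tau\ge3$, $B_n(\tau)$ is nondecreasing in $n\in(1,\infty]$.*

*Proof.* We have $B_n(\tau)=0$ for $n\le\tau$, and $B_n(\tau)\to B_\infty(\tau)$ as $n\to\infty$. So let $\tau<n<\infty$ and $y_0=\tau/n\ge3/n$. Let $f(y)\propto y^{-1/2}(1-y)^{(n-3)/2}$ be the density of $Y_n$, and let $\mu=-\mathbb E\log(1-Y_n)$. Then
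$$2\frac{\partial B_n(\tau)}{\partial n}=\frac{2y_0f(y_0)}n+\int_{y_0}^1(\log(1-y)+\mu)f(y)\,dy .$$
The function $n^{-1}yf(y)\{1+(1-y)/(1-y_0)\}$ equals $2y_0f(y_0)/n$ at $y_0$ and vanishes at 1. Writing this difference as the integral of the derivative yields $2\,\partial B_n(\tau)/\partial n=\int_{y_0}^1\Lambda f$, where
$$\Lambda(y)=\frac{(n-2)y-1}{2n(1-y)}+\frac{ny-1}{2n(1-y_0)}+\log(1-y)+\mu .$$
Since $1-y_0\le(n-3)/n$, the arithmetic–geometric mean inequality gives
$$\Lambda'(y)=\frac{n-3}{2n(1-y)^2}+\frac1{2(1-y_0)}-\frac1{1-y}\ge0 .$$
It remains to show that
$$\Lambda(y_0)=\frac{(n-1)y_0-1}{n(1-y_0)}+\log(1-y_0)+\mu\ge0 .$$
This expression is nondecreasing in $y_0\ge2/n$, so it suffices to take $y_0=3/n$. The integral formula for the digamma function and the inequality $2/(1+t)\ge(3-t)/2$ give
$$\mu=2\int_0^1\frac{t^{n-2}}{1+t}\,dt\ge\frac3{2(n-1)}-\frac1{2n}.$$
Hence
$$\Lambda(y_0)\ge\frac1{n-3}+\frac3{2(n-1)}+\frac1{2n}-\int_{n-3}^n\frac{ds}s .$$
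The first three terms are the trapezoidal rule for the integral, with nodes $n-3$, $n-1$ and $n$. They dominate it because $1/s$ is convex. $\square$

**Lemma 4.** *Let $K\in\mathscr K_T$, $A=\Gamma^{1/2}K\Gamma^{1/2}$ and $e=\Gamma^{1/2}\mathbf 1$, and let $\delta$ be given by (3). Then $g(x)\le\ell(x)+\delta$ for all $x>0$.*

*Proof.* Fix $x$ and let $h(\lambda)=\lambda/(1+x\lambda)$, so that $\ell(x)=\mathrm{Tr}\,h(A)$ is concave in $K$. The quantity
$$g(x)=\max_v\{2e'v-\|v\|^2-x\,v'Av\} \tag{A.3}$$
is convex in $K$, and $\delta$ is affine in $K$. We may therefore assume that $K_{st}=|R_{st}|^2$, where $R_{st}=\psi_s^*\psi_t$ for complex unit vectors $\psi_t$. Let $P_t=\psi_t\psi_t^*$, so that $K_{st}=\mathrm{Tr}(P_sP_t)$.

Let $\Delta_\pm=\mathrm{diag}(w_t^\pm)$ and $L_\pm=\sum_{s<t}\Gamma_{st}^\pm(u_s-u_t)(u_s-u_t)'$, where the $u_t$ are the coordinate vectors. These four matrices are positive semidefinite, and
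$$\Gamma=\Delta_+-\Delta_--L_++L_-. \tag{A.4}$$
Set $\rho=\sum_tw_t^+P_t$. We compare both $g(x)$ and $\ell(x)$ with $\mathrm{Tr}\,h(\rho)$.

*Upper bound for $g$.* Let $F=x\rho(I+x\rho)^{-1}$ and $f_t=\mathrm{Tr}(FP_t)$. For $z=\Gamma^{1/2}v$ and $X=\sum_tz_tP_t$ we have
$$v'Av=\mathrm{Tr}\,X^2,\qquad e'v=(\mathbf 1-f)'\Gamma^{1/2}v+\mathrm{Tr}(FX).$$
Completing the two squares in (A.3) gives
$$g(x)\le(\mathbf 1-f)'\Gamma(\mathbf 1-f)+x^{-1}\mathrm{Tr}\,F^2 .$$
Next,
$$(1-f_t)^2=\big(\psi_t^*(I+x\rho)^{-1}\psi_t\big)^2\le\psi_t^*(I+x\rho)^{-2}\psi_t .$$
The matrix $P_s-P_t$ has rank at most two, with eigenvalues $\pm(1-K_{st})^{1/2}$. Since $0\preceq F\preceq I$, it follows that $(f_s-f_t)^2\le1-K_{st}$. Using $\Gamma\preceq\Delta_++L_-$, we obtain
$$\begin{aligned}g(x)&\le\mathrm{Tr}\,\rho(I+x\rho)^{-2}+x\,\mathrm{Tr}\,\rho^2(I+x\rho)^{-2}+\sum_{s<t}\Gamma_{st}^-(1-K_{st})\\&=\mathrm{Tr}\,h(\rho)+\sum_{s<t}\Gamma_{st}^-(1-K_{st}).\end{aligned} \tag{A.5}$$

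*Lower bound for $\ell$.* The matrix $\rho$ has the same nonzero eigenvalues as $G=\Delta_+^{1/2}R\Delta_+^{1/2}$. Moreover, $\Delta_+^{1/2}K\Delta_+^{1/2}=G\circ\overline R$, where $\circ$ is the entrywise product.

We use the majorization argument of Bapat and Sunder (1985). Let $G=\sum_j\lambda_jp_jp_j^*$ be a spectral decomposition, and let $\{q_i\}$ be an orthonormal eigenbasis of $G\circ\overline R$. The eigenvalues of $G\circ\overline R$ are $\sum_jd_{ij}\lambda_j$, where $d_{ij}=q_i^*((p_jp_j^*)\circ\overline R)q_i$. The matrix $(d_{ij})$ is doubly stochastic, by the Schur product theorem and because $R$ has unit diagonal. Concavity of $h$ then gives
$$\mathrm{Tr}\,h(\rho)\le\mathrm{Tr}\,h(G\circ\overline R)=\mathrm{Tr}\,h(K^{1/2}\Delta_+K^{1/2}).$$
By (A.4), $\Delta_+\preceq\Gamma+\Delta_-+L_+$. Since $h$ is increasing and concave with $h'\le1$,
$$\mathrm{Tr}\,h(\rho)\le\ell(x)+\mathrm{Tr}\,K(\Delta_-+L_+)=\ell(x)+\sum_tw_t^-+2\sum_{s<t}\Gamma_{st}^+(1-K_{st}).$$
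Combining this with (A.5) proves the lemma. $\square$

### A.2 Proof of the Result in Section 3

#### A.2.1 Proof of Theorem 1

Let $\tau=c^2$. The variable $Z_v^2-\tau\|Y_v\|^2$ is a Gaussian quadratic form. It is not identically zero, because the associated deterministic form takes the value one at the function $1/\sqrt v$. It therefore has no atom at zero. Hence $p$ is continuous under $L^2$ convergence of paths that are uniformly bounded and bounded away from zero. By mollification, $p(1+\epsilon h)\le p(1)$ for every bounded measurable $h$ and all small $|\epsilon|$.

*Step 1: two necessary conditions.* Let $C=\int\phi\otimes\phi$. Replacing $\mathcal H$ by the closure of the range of $C$, we may assume that $C$ is injective. Define
$$G_x=(I+xC)^{-1},\qquad a_f(x)=x\langle f,G_xf\rangle,\qquad n(x)=x\,\mathrm{Tr}(CG_x).$$
Fix a bounded $h$ with $\int h=0$, and let
$$H=\int h\,\phi\otimes\phi,\qquad r=\int h\phi,\qquad C_\epsilon=C+\epsilon H .$$

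We apply Lemma 1 on $L^2[0,1]$ with $v=1+\epsilon h$, $e=\sqrt v$ and $A=\Phi^*\Phi$, where $\Phi f=\int\phi\sqrt v\,f$. Since $\|e\|=1$, $\Phi\Phi^*=C_\epsilon$ and $\Phi e=\epsilon r$, we have
$$D_\epsilon(x)=\det(I+xC_\epsilon),\qquad g(x)=1-\epsilon^2x\langle r,(I+xC_\epsilon)^{-1}r\rangle .$$
For small $\epsilon$, the root $x_0$ exists and lies in $[\tau,2\tau]$. It satisfies
$$\lambda\triangleq x_0/\tau=1/g(x_0)=1+\epsilon^2a_r(\tau)+O(|\epsilon|^3).$$
As $g$ is nonincreasing, $xg(x)/\tau\le x/x_0$ for $x\ge x_0$. Lemma 1 and a change of variable give
$$p(1+\epsilon h)\ge\int\Big(\frac{D_\epsilon(\lambda x)}{D_0(x)}\Big)^{-1/2}\nu(dx),$$
where $\nu$ is the measure on $(\tau,\infty)$ given by
$$\nu(dx)=\frac1\pi D_0(x)^{-1/2}\Big(\frac x\tau-1\Big)^{-1/2}\frac{dx}x .$$
It has total mass $p(1)$. Since $0<n(x)\le\log D_0(x)$, the number $\gamma\triangleq\int n\,d\nu$ is positive and finite.

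Let $H_x=xG_x^{1/2}HG_x^{1/2}$. From $-\|h\|_\infty C\preceq H\preceq\|h\|_\infty C$, the operator norm of $H_x$ is at most $\|h\|_\infty$ and its trace norm is at most $\|h\|_\infty n(x)$. We have
$$D_\epsilon(\lambda x)/D_0(x)=\det\big(I+\epsilon\lambda H_x+(\lambda-1)xCG_x\big).$$
Uniformly in $x$, the logarithm of this determinant is
$$\epsilon\,\mathrm{Tr}H_x+\epsilon^2a_r(\tau)n(x)-\tfrac12\epsilon^2\,\mathrm{Tr}H_x^2+O(|\epsilon|^3n(x)).$$
Using $e^{-s}\ge1-s$, we obtain
$$p(1+\epsilon h)-p(1)\ge-\frac\epsilon2\int\mathrm{Tr}H_x\,d\nu+\frac{\epsilon^2}4\Big(\int\mathrm{Tr}H_x^2\,d\nu-2\gamma a_r(\tau)\Big)-O(|\epsilon|^3).$$
The left-hand side is nonpositive for both signs of $\epsilon$. Therefore
$$\int\mathrm{Tr}H_x\,d\nu=0,\qquad\int\mathrm{Tr}H_x^2\,d\nu\le2\gamma a_r(\tau). \tag{A.6}$$

*Step 2: part (i).* Define the quadratic form $\Psi(f)=\int a_f\,d\nu$. It satisfies $\Psi(f)\le L\|f\|^2$ for some $L<\infty$. In finite dimensions this holds because $xG_x\preceq C^{-1}$. In infinite dimensions $D_0(x)$ grows at least as fast as $x^2$, so that $\int x\,d\nu<\infty$.

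The first condition in (A.6) says that $\int h(u)\Psi(\phi(u))\,du=0$ for every bounded $h$ with zero mean. Since $\int\Psi(\phi(u))\,du=\gamma$, we get $\Psi(\phi(u))=\gamma$ almost everywhere. By continuity, $\Psi=\gamma$ on the essential range $\mathcal S$ of $\phi$. Thus $\|f\|^2\ge\gamma/L$ for all $f\in\mathcal S$.

Take distinct $f_1,f_2\in\mathcal S$. Let $h=\mathbb 1_{E_1}/|E_1|-\mathbb 1_{E_2}/|E_2|$, where $E_i$ is the preimage under $\phi$ of a small ball around $f_i$, and let the radii tend to zero. By Fatou's lemma, the second condition in (A.6) holds with
$$r=f_1-f_2,\qquad H=f\otimes r+r\otimes f,\qquad f=(f_1+f_2)/2 .$$
For this $H$,
$$\mathrm{Tr}H_x^2=2x^2\langle f,G_xr\rangle^2+2a_f(x)a_r(x).$$
Hence $\int a_fa_r\,d\nu\le\gamma a_r(\tau)$. The parallelogram law gives $\int a_f\,d\nu=\gamma-\Psi(r)/4$. Consequently,
$$\int a_f(x)\{a_r(x)-a_r(\tau)\}\,\nu(dx)\le\tfrac14a_r(\tau)\Psi(r)\le\tfrac14\tau L\|r\|^4 .$$

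We have $a_r(x)-a_r(\tau)=(x-\tau)\langle r,G_xG_\tau r\rangle$. The integrand is therefore nonnegative, and on $[2\tau,3\tau]$ it is at least a positive constant times $\|f\|^2\|r\|^2$. It follows that $\|f\|\le L'\|r\|$, where $L'$ does not depend on $f_1$ and $f_2$. Then
$$(\gamma/L)^{1/2}\le\|f_1\|\le(L'+1/2)\|r\| .$$
So the points of $\mathcal S$ are uniformly separated, and $\mathcal S$ is countable by separability. If $\phi$ were continuous, $\mathcal S$ would be connected and hence a single point. That point would be zero because $\int\phi=0$, a contradiction.

*Step 3: part (ii).* Here $C=I/q$, so $\Psi(f)$ is proportional to $\|f\|^2$. Step 2 then gives $\sum_i\phi_i^2=q$ almost everywhere.

Let $\mathcal V=\mathrm{span}\{1,\phi_1,\ldots,\phi_q\}$. If $h$ is bounded and orthogonal to $\mathcal V$, then $r=0$, and (A.6) forces $H=0$. Taking $h$ to be the residual from projecting $\phi_i\phi_j$ on $\mathcal V$, we conclude that $\phi_i\phi_j\in\mathcal V$.

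Thus $\mathcal V$ is an algebra of dimension $q+1$ containing the constants. Each of its elements satisfies a polynomial equation, so it takes finitely many values and the indicators of its level sets lie in $\mathcal V$. Hence $\mathcal V$ is spanned by the indicators of a partition $A_0,\ldots,A_q$.

Computing the projection kernel of $\mathcal V$ in the two orthonormal bases gives $1+\sum_i\phi_i^2=1/|A_j|$ on $A_j$. So $|A_j|=1/(q+1)$. With $X_j=\int_{A_j}\sqrt v\,dW$, we have
$$Z_v=\sum_jX_j,\qquad Z_v^2+q\|Y_v\|^2=(q+1)\sum_jX_j^2 .$$
This identifies $Z_v/\|Y_v\|$ as the $t$-statistic of $X_0,\ldots,X_q$. $\square$

### A.3 Proofs of the Results in Section 4

#### A.3.1 Proof of Theorem 2

Write $V=\Gamma^{1/2}\xi$. Then $Z=e'\xi$ and $V'KV=\xi'A\xi$, with $e$ and $A$ as in Lemma 4. Assumption 2(i) gives $A\succeq ee'/N$. The result follows from Lemmas 2–4. $\square$

#### A.3.2 Proof of Theorem 3

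Rescale so that $\mathbf 1'\Gamma\mathbf 1=1$, and hence $\delta=\bar\delta$. Note that $\alpha\le B_\infty(3)<0.084$. We may assume that $P_0>\alpha$ and $\delta\le\alpha^2/2$, since otherwise there is nothing to prove.

We first bound $x_0$. By (3), $\mathrm{Tr}A\ge1-\delta$. In the notation of Lemma 1,
$$\sum_ia_i=\frac1{x_0}+\mathrm{Tr}A-\frac1\tau\ge\frac12 .$$
Inserting $\prod_i(1+x_0ya_i)\ge1+x_0y/2$ in (A.2) gives
$$\alpha<P_0\le\mathbb P\big(\xi_0^2>x_0\xi_1^2/2\big)\le\frac2\pi\Big(\frac2{x_0}\Big)^{1/2}.$$
Thus $x_0\le\alpha^{-2}$.

By Lemma 4, $x_0\ell(x_0)\ge\tau-\delta x_0\ge5/2$. Since $x\ell(x)$ is nondecreasing, so is $x^{-5/2}D(x)$ on $[x_0,\infty)$. The function
$$\frac{x\{xg(x)-\tau\}}{x-x_0}=x\,e'(I+xA)^{-1}(I+x_0A)^{-1}e$$
is nondecreasing as well.

Normalize the integrand of Lemma 1 for $P_0$ to be the density of a random variable $x_0Y$, where $Y>1$. By the two monotonicity statements, the density of $Y$ is $y^{-7/4}(y-1)^{-1/2}$ times a nonincreasing function. Therefore
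$$\mathbb EY\le\frac{\int_1^\infty y^{-3/4}(y-1)^{-1/2}dy}{\int_1^\infty y^{-7/4}(y-1)^{-1/2}dy}=\frac{\mathrm B(1/2,1/4)}{\mathrm B(1/2,5/4)}=3,$$
where $\mathrm B$ is the beta function. Theorem 2, Lemma 1 and Jensen's inequality give
$$\alpha\ge P_\delta=P_0\,\mathbb E e^{-\delta x_0Y/2}\ge P_0\,e^{-3\delta/(2\alpha^2)} .$$
Since $e^s\le1+2s$ on $[0,3/4]$, we obtain $P_0\le\alpha+3\delta/\alpha\le\alpha+2\delta/\alpha^2$. $\square$

### A.4 Proofs of the Results in Section 5

#### A.4.1 Proof of Theorem 4

Let $R_{st}=(m+1)^{-1}\sum_{j=0}^me^{2\pi ij(s-t)/T}$ and $K_{st}=|R_{st}|^2$. Expanding the square, and noting that $I_1,\ldots,I_m$ do not depend on $\beta$, we find
$$V'KV=\frac{Z^2+mT\widehat J_m}{m+1}. \tag{A.7}$$
Hence Assumption 2(i) holds with $N=m+1$. Under $\mathbb H_0$, the event (4) coincides with $Z^2>\tau V'KV$ for $\tau=(m+1)c_m^2/(m+c_m^2)$. By (2), $B_N(\tau)=\alpha$. Also $\tau\ge3$, because $B_N(3)\ge B_4(3)>\alpha$.

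For diagonal $\Gamma$ we have $\delta=0$, and Theorem 2 gives the bound in (i). For equality, let the variance be one at the dates $kT/(m+1)$, $k=1,\ldots,m+1$, and zero elsewhere. On these dates $K$ is the identity matrix. The rejection probability is then $B_{m+1}(\tau)=\alpha$.

For (ii), let $\omega=2\pi(s-t)/T$. Then
$$1-K_{st}=\frac1{(m+1)^2}\sum_{j,k=0}^m\{1-\cos((j-k)\omega)\}\le\frac{m(m+2)\,\omega^2}{12}.$$
Thus $\bar\delta\le\eta_T$, and Theorem 3 applies. If the covariances are nonnegative, then $w_t^-=0$ for all $t$.

For (iii), we have $\mathbb E(V'KV)\le TJ_T(1+\bar\delta)$. By (A.7), $\mathbb E\widehat J_m\le J_T\{1+\bar\delta(m+1)/m\}$. Jensen's inequality completes the proof. $\square$

#### A.4.2 Proof of Corollary 1

Let $\|x\|_\circ$ be the seminorm defined by $K-N^{-1}\mathbf 1\mathbf 1'$, and let $\widehat V=V-(Z/T)\mathbf 1$. Since $\mathbf 1'\widehat V=0$, we have $\|\widehat V\|_\circ^2=T\widehat J_K$. Also $\|\mathbf 1\|_\circ=T\kappa$. On the rejection event $\|\widehat V\|_\circ<|Z|/c$, so that
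$$\|V\|_\circ<|Z|(1/c+\kappa)=|Z|(1/\tau-1/N)^{1/2}.$$
Because $\|V\|_\circ^2=V'KV-Z^2/N$, this means that $Z^2>\tau V'KV$. Theorem 3 gives the result. $\square$

#### A.4.3 Proof of Theorem 5

By summation by parts and the continuous mapping theorem, the sums $T^{-1/2}\sum_tV_te^{-2\pi ijt/T}$, $j=0,\ldots,m$, converge jointly in distribution to $\zeta_j=\int_0^1e^{-2\pi iju}\,dW(\Omega(u))$. Let
$$Q=\zeta_0^2-\frac{2c_m^2}{m(m+1)}\sum_{j=1}^m(m+1-j)|\zeta_j|^2 .$$
Conditionally on $\Omega$, $Q$ is a Gaussian quadratic form with mean $(1-c_m^2)\Omega(1)\ne0$. It therefore has no atom at zero, and the rejection probability converges to $\mathbb P(Q>0)$.

For a given $\Omega$, independent Gaussian errors with variances $T\{\Omega(t/T)-\Omega((t-1)/T)\}$ produce the same limit. Theorem 4(i) then gives $\mathbb P(Q>0\mid\Omega)\le\alpha$. $\square$
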